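\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\Hs}{\mathscr H}
\newcommand{\bn}{\mathbf n}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\step}[1]{\medskip\noindent$\rhd$ \emph{#1}\par\nopagebreak}

\begin{document}

\title{On wild admissible covers of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
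Fix a prime $p$ and integers $g\ge2$ and $g'$. Maugeais proposed to compactify the stack $\Hs^c_{g,g',p}$ of separable covers of degree $p$ with constant ramification by admissible covers carrying differential data. With the definitions as printed, his theorem is false. We give counterexamples, correct the definitions, and give a short proof of the corrected theorem, which also holds for $p=2$.
\end{abstract}

\section{Introduction}

This article constructs a compactified Hurwitz space for covers of degree $p$ over $\ZZ_p$. For tame covers the problem is solved by the admissible covers of Harris and Mumford \cite{HM} and Mochizuki \cite{Moc}. In degree $p$, a separable cover can become inseparable on some components of its reduction, and differential data are needed to decide which reductions can be smoothed.

Let $g\ge2$. The stack $\Hs^c_{g,g',p}$ classifies fibrewise separable morphisms $f:X\to Y$ of degree $p$ between smooth proper curves of genera $g$ and $g'$, whose ramification divisor is, locally for the flat topology, a sum $\sum n_i\sigma_i$ of multiples of disjoint sections. It is the disjoint union of stacks $\Hs_\bn$ indexed by the partitions $\bn=(n_1,\dots,n_N)$ of $2g-2-p(2g'-2)$. We call the type $\bn$ \emph{finite} if all $n_i<p$, and \emph{infinite} otherwise. In the infinite case $\Hs_\bn$ lives over $\FF_p$. Indeed, write $f$ as $x=\sum a_ju^j$ along a section with $n_i\ge p$. Then $ja_j=0$ for $j\le p$, so $a_1=\dots=a_{p-1}=0$, $a_p$ is a unit, and $p=0$.

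Maugeais \cite[Theorem 6.1]{Mau} states that, for $p\ne2$, his admissible covers form a proper Deligne--Mumford stack over $\ZZ_p$ in which $\Hs^c_{g,g',p}$ is open and dense. This cannot be proved word for word, because it fails for three reasons, each established in the appendix.
\begin{enumerate}
\item His stability condition excludes limits that occur already in characteristic $0$. We ask instead for one stable component over each component of the target.
\item The rational number $r$ that he attaches to each component takes infinitely many values, so the stack is not of finite type. We replace $r$ by two parameters $\gamma,\eta$ with $\gamma\eta=p$. We also impose on the parameters of a family all the relations which they satisfy on smooth covers.
\item If $p$ divides some $n_i$, a boundary point can have infinitesimal automorphisms.
\end{enumerate}
After the first two corrections, we prove all of Maugeais's assertions for every prime $p$, except the Deligne--Mumford property on the components in the third item. On those components we recover it in either of two ways. One can remember the sections $\sigma_i$. Or one can pass to a relative coarse space, which changes neither $\Hs^c_{g,g',p}$ nor the set of geometric points. The precise statement is Theorem \ref{main}.

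Three things shorten the argument. First, the ``earnestness'' conditions of \cite{Mau} reduce to the two equations $df=\gamma\delta$ and $\Tr\delta=\eta$. Second, we glue deformations along disjoint punctured discs, so no obstruction group appears and no uniqueness is needed at the double points. Third, we identify the moduli stack directly with a union of branches of the closure of $\Hs^c_{g,g',p}$ in a stack of finite morphisms. This replaces the use of Schlessinger's and Artin's criteria.

The shape of the moduli problem comes from \cite{Mau}, which builds on Henrio's Hurwitz trees \cite{Hen}. So do the ideas of lifting coefficients one by one and of comparing two liftings by vector fields. Brezner and Temkin \cite{BT} treat $df$ as the trace section of the dualising sheaf, and prove a lifting theorem over valued fields by gluing along annuli. Hippold \cite{Hip1} describes closures of Hurwitz spaces, with all points above the branch locus marked, by logarithmic geometry and a twisted Cartier operator. He proves that they are log smooth for $p=2$ and $g'=0$, and in \cite{Hip2} he glues local deformations of exact forms. Our trace is the extension of that Cartier operator to deformations of the Frobenius. The pair $(\gamma,\eta)$ imitates the parameters of Tate and Oort \cite{TO}, and the relations along cycles of the dual graph are those known from double ramification cycles \cite{Hol,MW}.

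\smallskip
Section 2 contains the local computations, and Section 3 defines admissible covers. Section 4 treats their degeneration and Section 5 their deformation. The moduli space is constructed in Section 6. The appendix contains the counterexamples.

\medskip
\noindent{\bf Notation and convention:} Base schemes are locally noetherian $\ZZ_p$-schemes. Semistable curves are proper, with connected geometric fibres. A \emph{test ring} is a complete noetherian local $\ZZ_p$-algebra $(A,\m)$ with algebraically closed residue field $k$. Maps between test rings are local. We use two standard facts.
\begin{itemize}
\item[(A)] A test ring which is a domain embeds in a test ring which is a discrete valuation ring.
\item[(B)] Let $B$ be a reduced $\ZZ_p$-algebra of finite type. Any map from $B$ to an artinian test ring $A$ factors as $B\to\tilde A\twoheadrightarrow A$, where $\tilde A$ is a reduced test ring, flat over $B$.
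\end{itemize}
For (B), complete a polynomial ring over $B\otimes_{\ZZ_p}W$, where $W=W(k)$, or $W=k$ in characteristic $0$. The result is reduced by excellence, since $\ZZ_p\to W$ is regular.

We write $A((u))$ for the $\m$-adic completion of $A[[u]][1/u]$, and use continuous differentials. Put $i^{\pm}=\max(\pm i,0)$. The ring $A[[u,v]]/(uv-t)$ of a node has the topological basis $u^{[i]}$, equal to $u^i$ for $i\ge0$ and to $v^{-i}$ for $i\le0$. It embeds in $A((u))\times A((v))$ by
\begin{equation}\label{basis}
u^{[i]}\mapsto(t^{i^-}u^i,\ t^{i^+}v^{-i}).
\end{equation}
The image is defined by linear equations on the coefficients, one of which is the equality of the constant terms. Any other coordinates at the node, with the branches in the same order, have the form $(\epsilon u,c\epsilon^{-1}v)$, where $\epsilon$ is a unit and $c\in A^*$ \cite[\S3]{Moc}.

\section{Earnest morphisms and the trace}

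Let $f:X\to Y$ be a finite morphism of smooth formal curves over a test ring $A$, with irreducible closed fibres. We also allow discs and punctured discs. Assume that the closed fibre $f_0$ is either separable or purely inseparable of degree $p$. Duality identifies $\Hom(f^*\Omega_Y,\Omega_X)$ with $\Hom(f_*\mathcal O_X,\mathcal O_Y)$, and evaluation at $1$ gives an $\mathcal O_Y$-linear map $\Tr$ to $\mathcal O_Y$.

We need only Tate's formula for this map \cite[Appendix]{MR}, in the inseparable case. Locally $f$ is given by $B\to C=B[w]/(F)$, with $F$ monic of degree $p$, and $\Omega_B$ has a basis $dz$. Since $F_w\in\m C$ and $C$ is smooth, $F_z$ is a unit. So $\lambda:dz\mapsto-dw/F_z$ is a basis of $\Hom(f^*\Omega_Y,\Omega_X)$, and
\begin{equation}\label{tate}
df=F_w\lambda,\qquad \Tr\Big(\sum_{i<p}c_iw^i\lambda\Big)=c_{p-1}\quad(c_i\in B).
\end{equation}
In particular $\Tr(df)=p$. For a punctured disc over $k$, take $F=w^p-u^p$. We see that $\Tr\delta=0$ if and only if $\delta(dz)$ is exact, that is, has no term $u^{pj}du/u$.

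\begin{definition}
Let $\gamma,\eta\in A$ with $\gamma\eta=p$. A homomorphism $\delta:f^*\Omega_Y\to\Omega_X$ is \emph{$(\gamma,\eta)$-earnest} if $df=\gamma\delta$ and, when $f_0$ is inseparable, $\Tr\delta=\eta$.
\end{definition}

If $f_0$ is separable, this forces $\gamma$ to be a unit.

\begin{lemma}\label{expansion}
Let $f$ be given by $A((x))\to A((u))$, and let $z=x$ or $z=x^{-1}$. Write $z=\sum a_iu^i$ and $\delta(dz)=\sum b_iu^i\,du/u$. Then $\delta$ is $(\gamma,\eta)$-earnest if and only if
\begin{equation}\label{coef}
ia_i=\gamma b_i\quad(p\nmid i),\qquad b_i=(i/p)\,\eta a_i\quad(p\mid i).
\end{equation}
\end{lemma}

\begin{proof}
The equations imply $df=\gamma\delta$, and are equivalent to it if $\gamma$ is a unit. This settles the separable case. In the inseparable case we may assume that $A$ is artinian.

Suppose that \eqref{coef} holds. Apply (B) to $\ZZ_p[\gamma,\eta]/(\gamma\eta-p)$, so that $\gamma$ is not a zero divisor in $\tilde A$. Lift the $b_i$ with $p\nmid i$ and the $a_i$ with $p\mid i$, lifting $0$ to $0$, and define the other coefficients by \eqref{coef}. Over $\tilde A$ we get $\gamma\Tr\delta=\Tr(df)=\gamma\eta$. Hence $\Tr\delta=\eta$.

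Conversely, let $\delta$ be earnest. The first equations hold. Replace $b_i$ by $(i/p)\eta a_i$ for all $i$ divisible by $p$. This gives a homomorphism $\delta^*$, which is earnest by the first part. So $\delta-\delta^*$ has trace zero, and $(\delta-\delta^*)(dz)=\sum c_ju^{pj}du/u$. If all $c_j$ lie in $\m^l$, the description of the trace over $k$ shows that they lie in $\m^{l+1}$. Hence $\delta=\delta^*$.
\end{proof}

\begin{lemma}\label{node}
Let $k$ have characteristic $p$. Consider a morphism of nodes $x=u^p\alpha$, $y=v^p\alpha^{-1}$, where $uv=t$ and $\alpha=\sum a_iu^{[i]}$ is a unit. Let $m\ge0$, let $t^m\gamma\eta=p$, and let
\[
\delta(dx/x)=\alpha^{-1}\Big(\sum b_iu^{[i-m]}\Big)du/u .
\]
Put $h(i)=(i-m)^--i^-\in[0,m]$. Then $u^m\delta$ is $(\gamma,t^m\eta)$-earnest on $A((u))$ and $v^{-m}\delta$ is $(t^m\gamma,\eta)$-earnest on $A((v))$ if and only if
\begin{equation}\label{coefnode}
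(i+p)a_i=t^{h(i)}\gamma b_i\quad(p\nmid i),\qquad b_i=(1+i/p)\,t^{m-h(i)}\eta a_i\quad(p\mid i).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{basis}, the expansions on the two branches are
\begin{align*}
x&=\sum a_it^{i^-}u^{i+p},& u^m\delta(dx)&=\sum b_it^{(i-m)^-}u^{i+p}\,du/u,\\
y^{-1}&=\sum a_it^{i^+}v^{-i-p},& v^{-m}\delta(dy^{-1})&=-\sum b_it^{(i-m)^+}v^{-i-p}\,dv/v.
\end{align*}
Apply Lemma \ref{expansion} to both, noting that $m-h(i)=i^+-(i-m)^+$. For $p\nmid i$ we obtain \eqref{coefnode} multiplied by $t^{i^-}$ and by $t^{i^+}$. For $p\mid i$ we obtain it multiplied by $t^{(i-m)^-}$ and by $t^{(i-m)^+}$. In each case one of the two multipliers is $1$.
\end{proof}

In both lemmas, the $b_i$ with $p\nmid i$ and the $a_i$ with $p\mid i$ are unconstrained and determine the other coefficients. We call them the \emph{free coefficients}.

\section{Basic properties of admissible covers}

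Fix a type $\bn$. Put $\Lambda=\ZZ_p$ if it is finite and $\Lambda=\FF_p$ if it is infinite. A \emph{cover} over a $\Lambda$-scheme is a pair $(f,R)$, where $f:X\to Y$ is a finite morphism of semistable curves of genera $g$ and $g'$, and $R$ is a divisor in the smooth locus of $X$ which is flat locally of the form $\sum n_i\sigma_i$ with disjoint sections. A \emph{pointed} cover also remembers the sections, given étale locally and up to permutations preserving $\bn$. We put
\[
M=\omega_X\otimes f^*\omega_Y^{-1}(-R).
\]

Write $n_i=q_in_i'$, with $q_i$ a power of $p$ and $p\nmid n_i'$. The divisor $n_i\sigma_i$ is equivalent to the image of $\sigma_i$ under the relative $q_i$-Frobenius, because $(u^{q_i}-a)^{n_i'}$ determines $a$. By the algebraicity of the stack of semistable curves and of Hom schemes, covers therefore form an algebraic stack $\mathscr N$, locally of finite type over $\Lambda$, with separated diagonal of finite type. Pointed covers form a stack which is finite, flat and radicial over $\mathscr N$, and equal to $\mathscr N$ if no $n_i$ is divisible by $p$. The stack $\Hs_\bn$ is locally closed in $\mathscr N$.

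\begin{definition}[Conductor]
A \emph{conductor} is a locally constant function $m$, with values in $\ZZ$, on the double cover of the singular locus of $X$ formed by the branches, such that $m(\bar e)=-m(e)$. Here $\bar e$ denotes the branch opposite to $e$.
\end{definition}

Let $(f,R,m)$ be given over a test ring $A$. For a component $V$ of $X_k$, let $V^\circ$ be the open formal subscheme of $X$ obtained by removing the nodes from $V$. For a branch $e$, let $V(e)$ be the component containing it, and $d_e$ the local degree of $f$ on it. The first requirement concerns only the closed fibre.
\begin{itemize}
\item[(F0)] The morphism $f$ has degree $p$ over each component of $Y_k$. The preimage of the set of nodes is the set of nodes, opposite branches have opposite images, and $d_e=d_{\bar e}$. Call a node \emph{wild} if $d_e=p=\operatorname{char}k$, and \emph{tame} otherwise. Then $m(e)=0$ at tame nodes, and $m(e)$ is zero or prime to $p$ at wild nodes.
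\end{itemize}
A wild node is alone in its fibre. In the affine space over $\Lambda$ with coordinates $t_e=t_{\bar e}$, $\gamma_V$, $\eta_V$, let $P^\circ$ be the locus where all $t_e$ and $\gamma_V$ are invertible and
\begin{equation}\label{P}
\gamma_V\eta_V=p,\qquad \gamma_{V(\bar e)}=t_e^{m(e)}\gamma_{V(e)},\qquad t_e^{d_e}=t_{e'}^{d_{e'}}\ \text{ if }f(e)=f(e').
\end{equation}
By (F0), $P^\circ$ is smooth over $\Lambda$, so its schematic closure $P$ is reduced. If $m(e)\ge0$, then $\gamma_{V(\bar e)}=t_e^{m(e)}\gamma_{V(e)}$ and $\eta_{V(e)}=t_e^{m(e)}\eta_{V(\bar e)}$ on $P$. In the infinite case all $\eta_V$ vanish on $P$.

\begin{definition}[Frame]
Assume (F0). A \emph{frame} consists of data (F1)--(F3) satisfying (F4).
\begin{itemize}
\item[(F1)] Coordinates $(u_e,u_{\bar e})$ at each node of $X$, with $t_e=u_eu_{\bar e}$, and coordinates at each node of $Y$, in which $f$ reads $x=u_e^{d_e}\alpha$, $y=u_{\bar e}^{d_e}\alpha^{-1}$ for a unit $\alpha$.
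\item[(F2)] For each $V$, elements $\gamma_V,\eta_V\in A$ and a $(\gamma_V,\eta_V)$-earnest generator $\delta_V$ of $M$ on $V^\circ$.
\item[(F3)] At each node, a generator $\delta_e=\delta_{\bar e}$ of the completed stalk of $M$, such that $\delta_{V(e)}=u_e^{m(e)}\delta_e$ on $A((u_e))$ for every branch $e$.
\item[(F4)] The \emph{parameter} $(t_e,\gamma_V,\eta_V)$ lies in $P(A)$.
\end{itemize}
\end{definition}

By (F1), $df$ extends across the nodes, since it sends $dx/x$ to $d_e\,du_e/u_e+d\alpha/\alpha$. At a tame node it is a generator. Checking on both branches, we find for any frame
\begin{equation}\label{dfnode}
df=\gamma_{V(e)}u_e^{m(e)}\delta_e\qquad\text{if }m(e)\ge0 .
\end{equation}
For a subcurve $Z$ of a geometric fibre of $X$, put $\kappa(Z)=\deg\omega_X|_Z+\#(R\cap Z)$, where points are counted without multiplicity. This number is additive over the components of $Z$.

\begin{definition}[Admissible cover]
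A triple $(f,R,m)$ over a $\Lambda$-scheme $S$ is \emph{admissible} if it has a frame after every base change to an artinian test ring. It is \emph{stable} if, in each geometric fibre, every component of $Y$ lies under some component $V$ of $X$ with $\kappa(V)>0$.
\end{definition}

The admissible covers with $X$ smooth are exactly the objects of $\Hs_\bn$. Indeed, an inseparable fibre would give $g=g'$ and $\deg R<0$. So $\gamma$ is a unit and $R$ is the ramification divisor. Conversely, for an object of $\Hs_\bn$ take $\delta=df$.

\begin{remark}
The separating data $(\mathcal L,g,\delta)$ of \cite[\S3]{Mau} correspond to $R$: one has $\mathcal L=M^{-1}$, the map $g$ is $df$, and $R$ is the divisor of $\delta$. Conditions (F1)--(F3) correspond to the formal trivialisations there. By Lemma \ref{expansion}, $p^r$-earnest means $(p^r,p^{1-r})$-earnest, and $p^\infty$-earnest means $(\gamma,0)$-earnest. The next proposition shows that over a field (F4) is Maugeais's condition on the graph.
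\end{remark}

Let $\Gamma_{red}$ be the dual graph of $X_k$ with the edges where $m=0$ contracted. Orient the other edges from $V(e)$ to $V(\bar e)$, where $m(e)>0$. We call $\Gamma_{red}$ \emph{good} if it has no oriented cycle.

\begin{proposition}\label{points}
Let $A=k$ have characteristic $p$. Suppose that (F0)--(F3) are given, with all $\eta_V=0$ in the infinite case. Then (F4) holds if and only if $\Gamma_{red}$ is good.
\end{proposition}

\begin{proof}
An oriented cycle gives a relation $\prod t_e^{m(e)}=1$ on $P$, whereas all $t_e$ vanish over $k$.

Conversely, let $\Gamma_{red}$ be good. The regularity of $df$ at the nodes, and \eqref{coef} for $i=\pm p$, show the following: $\gamma$ and $\eta$ agree at the two ends of an edge with $m=0$, and $\gamma_{V(\bar e)}=\eta_{V(e)}=0$ if $m(e)>0$. Also $\gamma_V\eta_V=0$. So there is a strictly increasing function $r$ from the vertices of $\Gamma_{red}$ to $[0,1]\cap\mathbb Q$, equal to $0$ exactly where $\gamma\ne0$ and to $1$ exactly where $\eta\neq0$.

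In a finite extension of $W(k)$, lift $(\gamma_V,\eta_V)$ for each vertex of $\Gamma_{red}$, so that $\gamma_V$ has the valuation of $p^{r(V)}$ and $\gamma_V\eta_V=p$. In the infinite case use $k[[\pi]]$ instead, with $\eta_V=0$. After a further extension, \eqref{P} can be solved with all $t_e$ nonzero and of positive valuation. Thus the parameter is a specialisation of a point of $P^\circ$.
\end{proof}

\begin{lemma}\label{closed}
Let $(f,R,m)$ be given over a test ring $A$. There is an ideal $I\subset A$ such that the base change to a test ring $A'$ has a frame if and only if $IA'=0$.
\end{lemma}

\begin{proof}
If (F0) fails, take $I=A$. Otherwise we impose the conditions in turn, each time replacing $A$ by a quotient. The data found below are unique up to constants, so we may argue over artinian rings and pass to the limit.

Fix coordinates $(u,v)$ at a node and $(x,y)$ at its image. In view of the form of coordinate changes, (F1) requires $x=u^d\alpha$ and $y=cv^d\alpha^{-1}$ for some $c\in A^*$. This is also sufficient: one makes $c=1$ by rescaling $v$ at a tame node, and $y$ at a wild one. These equations say that $xy=ct^d$ and that $(x/u^d,cv^d/y)$ lies in the image of \eqref{basis}. The constant terms determine $c$, so this is a closed condition.

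Next, orient each node. Choose units $c=(c_e)$ indexed by the nodes, with $c_e=1$ if $m(e)=0$. Let $T_c$ be the line bundle glued from trivial bundles on the $V^\circ$ and at the nodes, by $u_e^{m(e)}$ on one branch and $c_eu_{\bar e}^{-m(e)}$ on the other. The change $(u,v)\mapsto(\epsilon u,\epsilon^{-1}v)$ is absorbed by $\delta_e$. If $m(e)\neq0$, it is prime to $p$, and rescaling $v$ multiplies $c_e$ by an arbitrary unit. Hence generators satisfying (F3) exist if and only if $M\simeq T_c$ for some $c$.

Rescaling the $\delta_V$, we may require $c_e=1$ on a spanning tree of $\Gamma_{red}$. Then $c\mapsto T_c$ is a morphism from the torus $H^1(\Gamma_{red},\mathbb G_m)$ to $\operatorname{Pic}_{X/A}$. On the closed fibre it is the inclusion of a translate of a subtorus, so it is a closed immersion. The existence of $c$ is therefore a closed condition. Moreover $c$ is unique, and the isomorphism is unique up to a scalar.

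The $\delta_V$ are now determined up to constant factors. Condition (F2) asks that $df\in A\delta_V$, and that $\Tr\delta_V\in A$ for inseparable $V$. These are closed conditions, because $A\delta_V$ and $A$ are direct summands of the free $A$-modules in question. Finally, other choices multiply the parameter by $(\tau_e,\lambda_V,\lambda_V^{-1})$, where the units $\tau_e,\lambda_V$ satisfy the last two equations of \eqref{P}. The flat group formed by these units preserves $P^\circ$, hence $P$. So (F4) is independent of the choices, and it is closed.
\end{proof}

\begin{lemma}\label{two}
If a cover over a test ring has frames for two conductors $m\ne m'$, then the product of the $t_e$ with $m(e)\ne m'(e)$ is nilpotent.
\end{lemma}

\begin{proof}
By (F3), $\sum_{V(e)=V}m(e)=\deg M|_V$. So $\ell=m-m'$ is a cycle of the dual graph, and \eqref{P} gives $\prod t_e^{m(e)\ell(e)}=1$ on $P^\circ$, the product being over the nodes. With denominators cleared, this holds on $P$. The same is true for $m'$, and $t_e$ is independent of the frame up to a unit.

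Suppose that a prime $\mathfrak q$ contains no $t_e$ with $\ell(e)\ne0$. Dividing the two relations, we find that $\prod t_e^{\ell(e)^2}$ is a unit of $A/\mathfrak q$. This is impossible, since $t_e\in\m$.
\end{proof}

\begin{lemma}\label{stab}
Consider a stable admissible cover over $k$.
\begin{enumerate}
\item The curve $Y$ has at most $2g-2+(p+1)N$ components.
\item For every connected subcurve $Z\subset Y$, some connected component $Z'$ of $f^{-1}(Z)$ has $\kappa(Z')>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be a component with $\kappa(V)<0$. Then $\kappa(V)=-1$, and both $V$ and $f(V)$ are smooth rational curves with one node. Let $V_1$ be a component over $f(V)$ with $\kappa(V_1)>0$. As $V_1\ne V$, it has degree less than $p$. So it is tame, and étale outside the nodes and $R$. If it contained at most one point of $R$, it would be a cover $u\mapsto u^d$, with $\kappa(V_1)\le0$. Hence $V_1$ contains at least two points of $R$.

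It follows that at most $pN$ components have $\kappa<0$. Since $\kappa(X)=2g-2+N$, this gives the first assertion. The second is clear if $Z=Y$, and follows by additivity if no component over $Z$ has $\kappa<0$. In the remaining case, let $Z'$ contain a component $V_1$ as above. It meets the rest of $X$ and contains two points of $R$, so $\kappa(Z')\ge1$.
\end{proof}

\section{Degeneracy of admissible covers}

In this section $O$ is a test ring which is a discrete valuation ring, with uniformiser $\pi$ and fraction field $K$. A \emph{model} of an object of $\Hs_\bn(K)$ is a cover over $O$ with that generic fibre.

\begin{theorem}\label{reduction}
Every model has a frame, for exactly one conductor. After a finite extension of $K$, every object of $\Hs_\bn(K)$ has a stable model, and any two stable models are isomorphic by an isomorphism extending the identity.
\end{theorem}

\subsection{Existence of a frame}

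By the Newton polygon, an element of $O[[u]]$ which is invertible on the generic fibre is $\pi^a$ times a unit. In $O[[u,v]]/(uv-t)$ with $t\ne0$, such an element is $\pi^au^l$ or $\pi^av^l$ times a unit, with $a,l\ge0$. We call these elements \emph{monomial}. At a node, a monomial non-unit vanishes identically on at least one branch of the closed fibre.

\step{The conditions on the nodes, and (F1).}
Since $Y$ is normal and the closed fibres are reduced, $f$ has degree $p$ over each component. A smooth point cannot lie over a node: both coordinates of that node would be monomial non-units, hence zero on the closed fibre, contradicting finiteness.

Suppose that a node lies over a smooth point with coordinate $x$. The local degrees of its two branches have sum at most $p$, so both branches are separable. Write $dx=\phi\,du/u$. Then $\phi$ is monomial, because $R$ avoids the nodes. It vanishes at the node but on neither branch, which is a contradiction.

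So nodes lie over nodes. Choose all coordinates so that their products are powers of $\pi$. The functions $x,y$ are monomial non-units, and on each branch one of them is nonzero. After ordering them, $x=u^d\alpha$ and $y=v^{d'}\alpha'$ with units $\alpha,\alpha'$. As $xy$ is a power of $\pi$, we get $d=d'$ and $\alpha\alpha'=1$.

\step{The remaining data.}
Now $df$ is a section of $M$ with vertical divisor. Let $\gamma_V$ be the power of $\pi$ to which it vanishes along $V$, and put $\delta_V=df/\gamma_V$ and $\eta_V=p/\gamma_V$. For inseparable $V$ we have $\eta_V=\Tr\delta_V$, so $\eta_V\in O$ in all cases. At a node $df$ is monomial, and we define $m(e)\ge0$ and $\delta_e$ by \eqref{dfnode}. This gives (F2) and (F3). The parameter lies in $P^\circ(K)$, hence in $P(O)$.

At a tame node $df$ is a generator, so $m(e)=0$. At a wild node, suppose that $m=m(e)>0$ is divisible by $p$. Then \eqref{coefnode} with $i=m$ gives $b_m\in t^mO$. But $b_m$ is a unit, because $\delta_e$ is a generator. This completes (F0). The conductor is unique, since \eqref{dfnode} determines it.

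\subsection{The stable model}

We allow finite extensions of $K$ without mention.

\step{Models exist, and any two are dominated by a third.}
We use the classical Galois closure argument (cf.\ \cite{Liu06}). Let $\tilde X\to Y$ be the Galois closure of the generic fibre, with group $G$, and write $X=\tilde X/H$. Given a finite set of points of $X$, mark a finite $G$-stable set of points of $\tilde X$ containing its preimage. Let $\tilde{\mathcal X}$ be the stable marked model. A quotient of a semistable model by a finite group is semistable, and smooth points have smooth images \cite[10.3.48]{Liu02}. So $\tilde{\mathcal X}/H\to\tilde{\mathcal X}/G$ is a finite morphism of semistable models in which the given points specialise to distinct smooth points.

Applied to the points of $R$, this gives a model. To dominate two given models, add three points for each component of their sources, specialising to distinct smooth points of that component.

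\step{Contraction.}
Call a component $W$ of $Y_k$ \emph{unstable} if $\kappa(V)\le0$ for all $V$ over it. Then $W\ne Y_k$ and $\deg\omega_Y|_W\le0$. So $W$ is a smooth rational curve, and the $V$ are disjoint smooth rational curves, each with at most two nodes or points of $R$.

Components on which the dualising sheaf has degree $\le0$, and which do not fill the fibre, can be contracted to give a semistable model \cite[Lemma 2.13]{Liu06}. Contract $W$ and all the $V$. The points of $R$ remain distinct and smooth, and by normality $f$ descends to a finite morphism. We obtain a model with fewer components. Repeating this gives a stable model.

\step{Uniqueness.}
Let $f_3$ dominate two stable models $f_1,f_2$. The number $\kappa(V)$ does not decrease under strict transform. So an unstable component for $f_3$ is contracted in both $Y_1$ and $Y_2$, and its contraction still dominates $f_1$ and $f_2$. We may therefore assume that $f_3$ is stable.

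Suppose that a fibre $Z$ of $Y_3\to Y_i$ is a curve. The connected components of $f_3^{-1}(Z)$ are fibres of $X_3\to X_i$, so they have $\kappa\le0$. This contradicts Lemma \ref{stab}. Hence $Y_3=Y_i$, and $X_3=X_i$ by normalisation. \qed

\section{Deformation theory of admissible covers}

\begin{theorem}\label{lift}
Let $A'\to A$ be a surjection of artinian test rings, with kernel $\varepsilon A'\simeq k$. Let $(f,R,m)$ be a framed cover over $A$, with $R=\sum n_i\sigma_i$ for disjoint sections $\sigma_i$. Then every lifting of its parameter to $P(A')$ is the parameter of a lifting of the framed cover.
\end{theorem}

Choose a finite set $\Sigma\subset Y_k$ which contains the nodes and $f(R)$, and meets every component. Enlarge it so that each connected piece of $f$ over $Y\setminus\Sigma$ is either étale or of the form $B\to B[w]/(F)$, as in \eqref{tate}. We lift $f$ over $Y\setminus\Sigma$ and over the completions at $\Sigma$, and then glue. Primes denote objects over $A'$.

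\subsection{Local liftings}

\step{The affine part.}
Lift each piece $B$ of $Y\setminus\Sigma$ to a smooth $A'$-algebra $B'$. An étale cover lifts, and we put $\delta'=df'/\gamma'$. In the inseparable case write $\delta=D\lambda$, with $D\in B[w]$ of degree less than $p$. By \eqref{tate}, earnestness says that the coefficient of $w^{p-1}$ in $D$ is $\eta$, and that $F_w=\gamma D$. Lift $D$ to $D'$ with leading coefficient $\eta'$. Since $1,\dots,p-1$ are invertible, $F$ has a monic lifting $F'$ with $F'_w=\gamma'D'$. Take $C'=B'[w]/(F')$ and $\delta'=D'\lambda'$.

\step{The smooth points over $\Sigma$.}
Choose a coordinate $u$ in which $R$ is given by $u^n=0$, with $n\ge0$. Then $x=\sum_{i\ge0}a_iu^i$ and $\delta(dx)=\sum_{i>n}b_iu^idu/u$, with $b_{n+1}$ a unit. Lift the free coefficients, lifting $0$ to $0$, and define the others by \eqref{coef}. We still have $b'_i=0$ for $i\le n$: if $0<pj\le n$, the type is infinite and $\eta'=0$.

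\step{The nodes.}
By \eqref{P}, the nodes over a given node of $Y$ prescribe the same lifting $xy=t_e'^{\,d_e}$ of it. At a tame node, lift $\alpha$ arbitrarily and put $\delta'_e=df'/\gamma'_{V(e)}$. At a wild node, lift the free coefficients in Lemma \ref{node} and define the others by \eqref{coefnode}. In both cases $u_e^{m(e)}\delta'_e$ is earnest on each branch $e$.

\subsection{Gluing}

Each branch of $X$ over $\Sigma$ gives a morphism of punctured discs $E=A((x))\to L=A((u))$. It receives a restriction map from the affine part $B\to C$. The local liftings give $(B'\to C',\delta')$ and $(E'\to L',\delta'')$, where $\delta'$ and $\delta''$ are $(\gamma',\eta')$-earnest generators.

\begin{lemma}\label{rigid}
The restriction maps lift to $\rho_Y:B'\to E'$ and $\rho_X:C'\to L'$, commuting with the two morphisms and carrying $\delta'$ to $\delta''$. In the separable case $\rho_Y$ can be prescribed.
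\end{lemma}

\begin{proof}
Liftings $\rho_Y,\rho_X$ exist by smoothness. In the separable case $C'$ is étale over $B'$, so any $\rho_Y$ determines a suitable $\rho_X$.

In the inseparable case $\gamma'$ lies in the maximal ideal. The two composite maps $B'\to L'$ differ by $\varepsilon\partial$, for a derivation $\partial:B\otimes k\to k((u))$. Let $dz$ be a basis of $\Omega_{B'}$. Since both liftings satisfy $df=\gamma'\delta$, we have
\[
\varepsilon\,d(\partial z)=\gamma'\big(\rho_X\delta'(dz)-\delta''(d\rho_Yz)\big)=0,
\]
because the bracket is a multiple of $\varepsilon$. So $\partial$ takes values in $k((u^p))=k((x))$. After adding $\varepsilon\partial$ to $\rho_Y$, the square commutes, and it is then cartesian.

Now $\delta'$ and $\delta''$ both have trace $\eta'$ over $E'$. Their difference on $dz$ is therefore $\varepsilon\,d\psi$, for some $\psi\in k((u))$. Write $\delta(dz)=a\,dw$ on the closed fibre, where $a$ is a unit. Adding a derivation $\varepsilon\xi$ to $\rho_X$ leaves the square commutative, since $df_0=0$. It changes $\rho_X\delta'(dz)$ by $\varepsilon\,d(a\,\xi(w))$. The choice $\xi(w)=\pm\psi/a$ removes the difference.
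\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
Apply the lemma at each branch of $Y$ at $\Sigma$. Either all the branches above it are separable, or there is only one, so a single $\rho_Y$ serves them all. Define $\mathcal O_{Y'}$ as the kernel of the difference map
\[
\mathcal O'_{Y\setminus\Sigma}\oplus\prod_{y\in\Sigma}\widehat{\mathcal O}'_{Y,y}\longrightarrow\prod_{\text{branches}}E' .
\]
On an affine open set this is a map of flat $A'$-modules, and it is surjective modulo the maximal ideal. So its kernel is flat and commutes with base change. It defines a flat lifting $Y'$ with the prescribed completions. Define $X'$ in the same way. The local morphisms, the divisors $u^n=0$ and the generators are compatible by the lemma, so they glue.
\end{proof}

\begin{corollary}\label{smoothing}
Let $(f,R,m)$ be admissible over an artinian test ring $A$. After a finite flat local extension of $A$, it is the reduction of a framed cover over a reduced test ring $\tilde A$, whose fibres at the generic points of $\Spec\tilde A$ belong to $\Hs_\bn$.
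\end{corollary}

\begin{proof}
Extend $A$ so that the sections $\sigma_i$ exist. Apply (B) to the parameter, obtaining $\tilde A$ flat over $P$. Lift step by step with Theorem \ref{lift}, and algebraise by Grothendieck's existence theorem.

At a generic point of $\Spec\tilde A$, all $t_e$ and $\gamma_V$ are invertible. So both curves are smooth there. By (F2) and \eqref{dfnode}, the product $\prod\gamma_V$ vanishes on the zero scheme of the section $df$ of $M$ near the closed fibre, hence everywhere by properness. Thus $df$ generates $M$ at the generic points.
\end{proof}

\section{Properties of the moduli space}

Let $\bar\Hs_\bn$ be the stack of stable admissible covers of type $\bn$, and let $\bar\Hs^c_{g,g',p}$ be the disjoint union of the $\bar\Hs_\bn$.

\begin{theorem}\label{main}
Let $p$ be any prime and let $g\ge2$.
\begin{enumerate}
\item The stack $\bar\Hs^c_{g,g',p}$ is a reduced algebraic stack with finite diagonal. It is proper over $\ZZ_p$, and $\Hs^c_{g,g',p}$ is a dense open substack of it.
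\item If no $n_i$ is divisible by $p$, and in particular if $\bn$ is finite, then $\bar\Hs_\bn$ is Deligne--Mumford.
\item For every $\bn$, the pointed stable admissible covers form a proper Deligne--Mumford stack, in which the smooth ones are open and dense.
\item There is a proper Deligne--Mumford stack $\mathscr C$ over $\ZZ_p$ containing $\Hs^c_{g,g',p}$ as a dense open substack, with a morphism $\bar\Hs^c_{g,g',p}\to\mathscr C$. This morphism is bijective on isomorphism classes of geometric points, and is an isomorphism on $\Hs^c_{g,g',p}$ and on the components in (2).
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\bn$. Let $\mathscr A$ be the stack of all admissible covers, and let $\mathscr Z$ be the reduced closure of $\Hs_\bn$ in $\mathscr N$. By Corollary \ref{smoothing}, every artinian point of $\mathscr A$ maps into $\mathscr Z$. So forgetting $m$ defines a morphism $\mathscr A\to\mathscr Z$.

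\step{The branches of $\mathscr Z$.}
Let $S\to\mathscr Z$ be smooth, with $S$ affine, and let $s$ be a closed point of $S$. Its residue field is perfect, so the completed strict henselisation $\hat S$ at $s$ is the spectrum of a test ring. We shrink $S$ in the étale topology around $s$. By excellence, we may assume that the irreducible components $S_j$ of $S$ correspond bijectively to the components $\hat S_j$ of $\hat S$. We may also assume that the singular locus of $X/S$ is the disjoint union of the loci $t_e=0$ attached to the nodes of $X_s$, with their branches distinguished. A conductor on $X_s$ then extends to $S$.

The generic point of $\hat S_j$ lies in $\Hs_\bn$. By (A), Theorem \ref{reduction} and Lemma \ref{closed}, the cover over $\hat S_j$ has a frame for some conductor $m_j$. Let $S_m$ be the reduced union of the $S_j$ with $m_j=m$. By Lemma \ref{closed} again, the cover over $\hat S_m$ has a frame for $m$. After shrinking $S$, the following hold.
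\begin{enumerate}
\item[(i)] Every model obtained from a morphism $\Spec O\to S_m$ has conductor $m$.
\item[(ii)] At each point of $S_m\cap S_{m'}$ with $m\ne m'$, the two conductors differ at some node of the fibre.
\end{enumerate}
Property (ii) follows from Lemma \ref{two}. For (i), consider \eqref{dfnode} over $\hat S_m$. Up to a unit, $\gamma_{V(e)}$ is the value of $df$ along a section through $V(e)^\circ\setminus R$, which is a function on $S$. Up to a unit, $u_e$ is an étale coordinate. By faithful flatness of completion, the factorisation \eqref{dfnode} holds on an étale neighbourhood of the node in $X_{S_m}$. After shrinking $S$, it holds along the whole locus $t_e=0$, and it determines the conductor of any model.

\step{Algebraicity and density.}
Let $\xi:\Spec A\to S$ be a point with values in an artinian test ring, and let $\mu$ be a conductor over $A$. We claim that the cover is admissible for $\mu$ if and only if $\xi$ factors through some $S_m$ with $\xi^*m=\mu$.

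Suppose that $\xi$ factors in this way. By (B), it extends to a reduced test ring $\tilde A$ which is flat over $S_m$. By (A), $\tilde A$ embeds in a finite product of discrete valuation rings, each with generic point in $\Hs_\bn$. By (i), each of these models has a frame for $m$. So the ideal of Lemma \ref{closed} is zero in $\tilde A$.

Conversely, suppose that the cover is admissible for $\mu$. We may extend $A$ and take $\tilde A$ as in Corollary \ref{smoothing}. Since $S\to\mathscr Z$ is smooth, $\xi$ extends to $\Spec\tilde A\to S$. Each irreducible component of $\Spec\tilde A$ maps into some $S_m$. By (A), (i) and the uniqueness of the conductor of a model, $\xi^*m=\mu$. By (ii), $m$ is the same for all components. As $\tilde A$ is reduced, it maps into $S_m$. This proves the claim.

Now consider an admissible cover over a locally noetherian $S$-scheme $T$, and a point of $T$. By the claim and (ii), all artinian points centred there factor through the same $S_m$. So a neighbourhood of the point factors through $S_m$. The conductor is $m$ on a smaller neighbourhood, by local constancy. Therefore
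\[
\mathscr A\times_{\mathscr Z}S=\coprod_m S_m .
\]
Hence $\mathscr A$ is a reduced algebraic stack, finite and unramified over $\mathscr Z$. The substack $\Hs_\bn$ is the open locus where $X$ is smooth. It is dense, because each $S_m$ is a union of irreducible components of $S$.

\step{Stability is open and bounded.}
Stability is constructible, so we must show that it is preserved by generisation. Take a family over a discrete valuation ring with stable closed fibre, and assume that the components of the generic fibres are geometrically irreducible. A component $W$ of the generic fibre of $Y$ specialises to a connected subcurve $Z$. Each connected component of $f^{-1}(Z)$ is a union of specialisations of components $V$ over $W$, and $\kappa$ is preserved by specialisation. By Lemma \ref{stab}, some such $V$ has $\kappa(V)>0$.

Thus $\bar\Hs_\bn$ is open in $\mathscr A$, and it contains $\Hs_\bn$. Lemma \ref{stab} also bounds the number of components of $Y$, hence of $X$. Such curves, and the morphisms of degree $p$ between them, form a bounded family. So $\bar\Hs_\bn$ is of finite type.

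\step{Properness.}
For a stack of finite type, the valuative criteria for separatedness and properness need only be checked, up to extension, on discrete valuation rings whose generic point lies in a given dense open substack (\cite[7.12.4]{LMB}; \cite{SP}). For the open substack $\Hs_\bn$, they are the content of Theorem \ref{reduction}. The pointed stack is finite and flat over $\bar\Hs_\bn$, so it is proper too, and its smooth covers are dense.

\step{Automorphisms.}
An infinitesimal automorphism of a pointed stable admissible cover over $k$ is a pair of vector fields, $\xi$ on $X$ and $\zeta$ on $Y$. The field $\xi$ vanishes at the nodes and at the points of $R$, and $df(\xi)=f^*\zeta$ on the smooth locus.

Over a component $W$ of $Y$, choose $V$ with $\kappa(V)>0$. Then $\xi|_V=0$, so $\zeta|_W=0$. Any other component over $W$ has degree less than $p$, so it is separable, and $\xi$ vanishes on it too. This proves (3), and (2) is a special case. Forgetting the sections does not change the geometric points of the automorphism groups. So the proper diagonal of $\bar\Hs_\bn$ is finite, which completes (1).

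For (4), we modify only the components not covered by (2). Stabilising $X$ gives a morphism $\bar\Hs_\bn\to\bar{\mathcal M}_g$ with finite relative inertia. By \cite[Theorem 3.1]{AOV}, it has a relative moduli space $\mathscr C_\bn$: this is representable over $\bar{\mathcal M}_g$, and étale locally on $\bar{\mathcal M}_g$ it is the coarse moduli space of $\bar\Hs_\bn$. So $\mathscr C_\bn$ is a proper Deligne--Mumford stack with the same geometric points. For a smooth cover, $f$ is faithfully flat, so an automorphism is determined by its action on $X$. Hence $\Hs_\bn$ is already representable over $\bar{\mathcal M}_g$, and it is unchanged.
\end{proof}

\appendix
\section{Three counterexamples to the original statement}

We take $p=3$ and $g'=0$, and refer to the definitions of \cite[\S3]{Mau}.

\step{Properness.}
Work in characteristic $0$, with $g=2$. Let $Y=W_1\cup W_2$ be two lines meeting at a point. Over $W_1$, take a triple cover of genus $1$ with six simple branch points. Over $W_2$, take the disjoint union of a rational double cover and a copy $V$ of $W_2$. Assume that no branch point is the node, and glue the three pairs of points above the node.

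This is a stable admissible cover with $m=0$. By Theorem \ref{main}, it is the closed fibre of a model of a smooth cover. But $\kappa(V)=-1$, while the stability condition of \cite{Mau} requires $\kappa>0$ on every component. A limit satisfying that condition would be a second stable model, contradicting Theorem \ref{reduction}. So the stack of \cite{Mau} is not proper, even over $\mathbb Q_3$.

\step{Finite type.}
Work in characteristic $3$, with $g=4$. Let $V_1\to\PP^1$ be the curve $z^3-z=x^5$. It is ramified only at infinity, with different of exponent $12$. Attach there the inseparable cover $V_2=\PP^1\to\PP^1$ given by $x=u^3$, at $u=\infty$. Put $m=10$ on the branch of $V_1$, and on $V_2$ put
\[
\delta(dx)=(u^{12}-u)\,du .
\]
This form is exact and has twelve simple zeros, which we take as $R$. The form $\delta(dx/x)$ has logarithmic order $-10$ at infinity, as required.

Over a field of characteristic $p$, being $p^r$-earnest does not depend on $r\in\,]0,1[$. So we get an admissible cover in the sense of \cite{Mau} for every rational $r(V_2)$ in this interval. The fibre over $(f,R)$ of the forgetful morphism to $\mathscr N$ thus has a countably infinite set of points over every algebraically closed field of characteristic $3$. This is impossible for an algebraic stack of finite type.

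\step{The Deligne--Mumford property.}
Keep the same morphism, and take on $V_2$ the exact form
\[
\delta(dx)=(u^{12}-1)\,du=(u^4-1)^3du .
\]
The cover has type $(3,3,3,3)$. It is stable and admissible, both in our sense and, with $r(V_2)=\infty$, in that of \cite{Mau}. The translations $u\mapsto u+a$ with $a^3=0$ fix the node, the morphism $f$ and the form. Extended by the identity on $V_1$, they give a subgroup $\alpha_3$ of the automorphism group. So neither stack is Deligne--Mumford at this point, and the hypothesis in Theorem \ref{main}(2) cannot be dropped.

\end{document}
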